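\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\newcounter{NN}
\newtheorem{proposition}[NN]{Proposition}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{corollary}[NN]{Corollary}
\newtheorem{lemma}[NN]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[NN]{Definition}
\newtheorem{example}[NN]{Example}

\def\A{\mathbf{A}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\span{\operatorname{span}}

\begin{document}

\title{Cacti and the classification of superintegrable Lotka-Volterra families with linear Darboux polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each triangular cactus with $n-1$ triangles is shown to define a $(3n-2)$-parameter family of $n$-dimensional Lotka-Volterra systems with $n-1$ functionally independent elementary integrals, for all values of the parameters. These families include the known tree-systems and are exponentially more numerous. Non-isomorphic cacti give inequivalent families, which for trees proves a conjecture of van der Kamp. We also determine the structure of the set of linear Darboux polynomials of an arbitrary Lotka-Volterra system, and the exact number of independent integrals that are products of their powers. This classifies, in every dimension, the homogeneous systems with nonsingular matrix that have $n-1$ such integrals. No family of these has more than $3n-2$ parameters, and only the cactus families have that many.
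\end{abstract}

\section{Introduction}
Four notions meet in this paper: {\em Lotka-Volterra systems}, {\em Darboux polynomials}, {\em superintegrability} and {\em cacti}. We introduce them in turn, together with what is known.

A homogeneous Lotka-Volterra (LV) system has the form
\begin{equation}\label{LV}
\dot x_i=x_i\sum_{j=1}^n A_{i,j}x_j,\qquad i=1,\ldots,n,
\end{equation}
with a constant complex matrix $\A$. Let $V$ be the space of complex linear forms in $x_1,\ldots,x_n$. A nonzero $P\in V$ is a linear Darboux polynomial (DP) if $\dot P=C[P]P$ for some $C[P]\in V$, its cofactor. Outside the appendix, DP will always mean linear DP. The coordinates are DPs, and the system takes the form \eqref{LV} in every basis of $V$ consisting of DPs. Systems related by an invertible linear change of variables are called {\em equivalent}.

If $P_1,\ldots,P_k$ are DPs and $\sum_i\lambda_iC[P_i]=0$ with $\lambda_i\in\CC$, then $\prod_iP_i^{\lambda_i}$ is an integral, cf.~\cite{Gor}. We call it a {\em product integral}. A system is superintegrable if it has $n-1$ functionally independent integrals; ours will be product integrals or, more generally, elementary functions.

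In \cite{QTMK} a $(3n-2)$-parameter family of systems \eqref{LV} was associated with each tree on $n$ vertices. In \cite{KQM} these tree-systems were proved to have $n-1$ independent product integrals for generic values of the parameters,\footnote{When $|\A|=0$ the formula used there yields only one independent integral \cite[Theorem 26]{KQM}.} and in \cite{KMMQ} they were shown to be measure-preserving. Van der Kamp \cite{Kamp} classified general classes of LV systems with additional DPs for $n\leq5$. He found one superintegrable family, with $n=5$ and 13 parameters, that is not equivalent to a tree-system, and expected more in higher dimensions. He also conjectured that non-isomorphic trees give inequivalent systems, and verified this for $n<9$. A recent survey, along with Liouville integrable families obtained by similar means, is in \cite{KMQ}.

A (triangular) cactus is a collection of triangles joined at their corners in a tree-like way. In section 2 we attach an LV family with $3n-2$ parameters to each cactus with $n-1$ triangles. In section 3 we prove that it is superintegrable for {\em all} parameter values (Theorem \ref{super}). In section 4 we show that the DPs of any LV system are assembled from three kinds of pieces (Theorem \ref{struct}). Section 5 proves that non-isomorphic cacti give inequivalent families, and deduces van der Kamp's conjecture (Theorem \ref{ineq}). Section 6 gives the number of independent product integrals of any LV system (Theorem \ref{count}). In section 7 we find all systems with $|\A|\neq0$ for which this number is $n-1$, and show that the cactus families are exactly the largest families among them (Theorem \ref{main}). The appendix shows that this last statement needs both the nonsingularity of $\A$ and the linearity of the DPs.

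Theorem \ref{struct} has two relatives. In the language of hyperplane arrangements it concerns quadratic logarithmic vector fields, for which Toh\u{a}neanu \cite{Toh} treated rank 3 and asked about higher rank. Further, graphs glued from cycles and complete graphs were characterised by Jamison and Mulder \cite{JM}, and their result was extended to binary matroids by Crenshaw and Oxley \cite{CO}. The same gluing appears here, and their work suggested the form of our statement. Our proof does not use their theorems.

Trees and cacti are counted by \cite[A000055, A003081]{OEIS}:
\[
\begin{array}{l|ccccccccc}
n&2&3&4&5&6&7&8&9&10\\ \hline
\text{trees on $n$ vertices}&1&1&2&3&6&11&23&47&106\\
\text{cacti with $n-1$ triangles}&1&1&2&4&8&19&48&126&355
\end{array}
\]
The exponential growth rates are approximately $2.96$ and $3.90$ respectively, cf.~\cite[A051491, A003080]{OEIS}. Thus the tree-systems form an exponentially small fraction of the families obtained here.

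\section{From cactus to Lotka-Volterra system}
\begin{definition}
A {\em cactus} is a set of points with a family of 3-element subsets, called triangles, obtained from a single point by repeatedly adding a triangle that consists of one old point and two new ones. An {\em ordering} of a cactus with $n-1$ triangles is such a construction, in which the first point is named $x_1$ and the triangles are named $\{Q_j,x_j,P_j\}$, $j=2,\ldots,n$. Here $x_j,P_j$ are the new points and $Q_j\in\{x_1,\ldots,x_{j-1},P_2,\ldots,P_{j-1}\}$.
\end{definition}

\begin{definition}[{\bf Cactus-system}]\label{cs}
Take an ordered cactus and $3n-2$ parameters $a_1,\ldots,a_n$, $\alpha_2,\ldots,\alpha_n$, $\beta_2,\ldots,\beta_n$. We turn the points into linear forms, and assign cofactors to them, by setting $C[x_1]=\sum_ia_ix_i$ and, for $j=2,\ldots,n$,
\begin{equation}\label{rec}
P_j=\alpha_jQ_j+\beta_jx_j,\qquad C[x_j]=C[Q_j]+P_j,\qquad C[P_j]=C[Q_j]+\beta_jx_j.
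\end{equation}
The {\em cactus-system} is $\dot x_j=x_jC[x_j]$, $j=1,\ldots,n$. It is {\em nondegenerate} if $\alpha_j\beta_j\neq0$ for all $j$.
\end{definition}

The parameters of a nondegenerate system can be read off from $\A$ row by row, so all $3n-2$ are essential. For $a_2=\cdots=a_n=0$ the matrix $\A$ is triangular with diagonal $a_1,\beta_2,\ldots,\beta_n$, so generically $|\A|\neq0$. By induction, part (a) of the next lemma shows that $\dot P_j=C[P_j]P_j$.

\begin{lemma}\label{tri}
Let $Q,R,C,C'\in V$ satisfy $\dot Q=CQ$ and $\dot R=C'R$.
\begin{itemize}
\item[(a)] If $C'-C$ equals $P=\alpha Q+\beta R$, then $\dot P=(C+\beta R)P$.
\item[(b)] If $Q,R$ are independent and $Q+R$ is a DP, then $C'-C=\kappa(Q+R)$ for a constant $\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) we have $\dot P=\alpha CQ+\beta(C+P)R$. In (b) we have $(C'-C)R=(C[Q+R]-C)(Q+R)$, so $Q+R$ divides $C'-C$.
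\end{proof}

\begin{example}[Tree-systems]\label{extree}
The matrices of the tree-system of a tree $T$ are those whose rows $i$ and $j$ agree outside columns $i$ and $j$, for each edge $\{i,j\}$ of $T$ \cite[Corollary 8, Proposition 9]{KQM}. Number the vertices so that each $j\geq2$ has exactly one neighbour $i<j$. The condition becomes $C[x_j]=C[x_i]+\alpha_jx_i+\beta_jx_j$, which is \eqref{rec} with $Q_j=x_i$. So the tree-system is the system of the cactus $\Gamma(T)$ obtained by completing each edge of $T$ to a triangle with a new point. Call a point {\em private} if it lies on only one triangle. A cactus is of the form $\Gamma(T)$ if and only if each of its triangles has a private point.
\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={circle,draw,fill=white,inner sep=1.5pt}]
\draw[fill=gray!20] (0,0)--(2,0)--(1,1.6)--cycle;
\draw[fill=gray!20] (0,0)--(-1.7,0.3)--(-1,-1.3)--cycle;
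\draw[fill=gray!20] (2,0)--(3.7,0.3)--(3,-1.3)--cycle;
\draw[fill=gray!20] (1,1.6)--(0.1,3)--(1.9,3)--cycle;
\node at (0,0) {$x_1$}; \node at (2,0) {$x_2$}; \node at (1,1.6) {$P_2$};
\node at (-1.7,0.3) {$x_3$}; \node at (-1,-1.3) {$P_3$};
\node at (3.7,0.3) {$x_4$}; \node at (3,-1.3) {$P_4$};
\node at (0.1,3) {$x_5$}; \node at (1.9,3) {$P_5$};
\end{tikzpicture}
\caption{\label{fig}The smallest cactus that does not come from a tree.}
\end{figure}

\begin{example}\label{run}
The cactus in Figure \ref{fig} has $Q_2=Q_3=x_1$, $Q_4=x_2$ and $Q_5=P_2$. Its system has
\[
\A=\begin{pmatrix}1\\1\\1\\1\\1\end{pmatrix}\begin{pmatrix}a_1&a_2&a_3&a_4&a_5\end{pmatrix}+
\begin{pmatrix}
0&0&0&0&0\\
\alpha_2&\beta_2&0&0&0\\
\alpha_3&0&\beta_3&0&0\\
\alpha_2&\beta_2+\alpha_4&0&\beta_4&0\\
\alpha_2\alpha_5&\beta_2(1+\alpha_5)&0&0&\beta_5
\end{pmatrix}.
\]
This is the only cactus with four triangles that does not come from a tree. By Theorem \ref{main} below, it must account for the 13-parameter family of \cite{Kamp}.
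\end{example}

\section{Integrals for cactus-systems}
Write $V_j=\span(x_1,\ldots,x_j)$. The variables $y_j$ in the following proof generalise the edge variables of \cite{KQM}, and the triangular Jacobian argument is modelled on the one given there. No minors of $\A$ are needed, which is why its determinant plays no role.

\begin{proposition}\label{ints}
Suppose that for each $j=2,\ldots,n$ there are a DP $Q_j\in V_{j-1}$ of \eqref{LV} and constants $\alpha_j,\beta_j$ such that
\begin{equation}\label{step}
C[x_j]=C[Q_j]+\alpha_jQ_j+\beta_jx_j.
\end{equation}
Then \eqref{LV} has $n-1$ functionally independent elementary integrals. If all $\alpha_j\beta_j\neq0$, they can be taken to be product integrals.
\end{proposition}
\begin{proof}
Put $y_j=x_j/Q_j$. By induction, each form in $V_j$ is $x_1$ times a rational function of $y_2,\ldots,y_j$. Hence $x_1,y_2,\ldots,y_n$ are coordinates, and
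\[
\dot y_j=Q_jy_j(\alpha_j+\beta_jy_j).
\]
Let $J$ be the set of $j\geq2$ with $(\alpha_j,\beta_j)\neq(0,0)$. For $j\notin J$ the variable $y_j$ is an integral, so we may assume $J\neq\emptyset$. For $j\in J$ the elementary functions
\[
u_j=\int\frac{dy_j}{y_j(\alpha_j+\beta_jy_j)},\qquad v_j=\int\frac{dy_j}{\alpha_j+\beta_jy_j}
\]
satisfy $\dot u_j=Q_j$ and $\dot v_j=x_j$. Let $k=\min J$. Define a linear map $\Phi$ on $V$ recursively by
\[
\Phi(x_j)=\begin{cases}
(x_j/Q_k)\,u_k,& j<k,\\
v_j,& j\in J,\\
y_j\Phi(Q_j),& j>k,\ j\notin J.
\end{cases}
\]
For $j<k$ the ratio $x_j/Q_k$ is a function of the integrals $y_2,\ldots,y_{k-1}$. It follows that $\frac{d}{dt}\Phi(R)=R$ for all $R\in V$. Moreover, if $j\geq k$ and $R\in V_j$, then $\Phi(R)$ depends on $y_2,\ldots,y_j$ only. We obtain the $n-1$ integrals
\begin{equation}\label{K}
K_1=\ln x_1-\Phi(C[x_1]),\qquad
K_j=\begin{cases}u_j-\Phi(Q_j),& j\in J\setminus\{k\},\\ y_j,& j\notin J,\ j\geq2.\end{cases}
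\end{equation}
For $j\geq2$, $K_j$ depends on $y_2,\ldots,y_j$ only and $\partial K_j/\partial y_j\neq0$, while $\partial K_1/\partial x_1\neq0$. So the Jacobian matrix with respect to the $y_j$ ($j\neq k$) and $x_1$ is triangular with nonzero diagonal.

If all $\alpha_j\beta_j\neq0$, then $k=2$ and $x_1/Q_2$ is constant. With the DP $P_j=\alpha_jQ_j+\beta_jx_j$ we may take
\[
u_j=\frac1{\alpha_j}\ln\frac{x_j}{P_j},\qquad v_j=\frac1{\beta_j}\ln\frac{P_j}{Q_j},
\]
and then each $e^{K_j}$ is a product integral.
\end{proof}

\begin{theorem}\label{super}
Every cactus-system, and in particular every tree-system, has $n-1$ functionally independent elementary integrals, whatever the values of its $3n-2$ parameters. A nondegenerate one has $n-1$ independent product integrals, also when $|\A|=0$.
\end{theorem}
\begin{proof}
Proposition \ref{ints} applies once all $Q_j$ are nonzero forms, which is automatic in the nondegenerate case. In general, let $j$ be the least index with $Q_j=0$. Then $Q_j=P_i$ for some $i<j$ with $Q_i\neq0$, so $\alpha_i=\beta_i=0$ and $C[P_i]=C[Q_i]$. Replacing $(Q_j,\alpha_j)$ by $(Q_i,0)$ changes nothing in \eqref{rec}. We repeat this until no $Q_j$ vanishes.
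\end{proof}

The integrals reduce the solution to one quadrature. Each $u_j$ has an elementary inverse. So, for $J\neq\emptyset$, fixing the values of \eqref{K} gives $y_2,\ldots,y_n$ and then $x_1$ as elementary functions of $\tau=u_k$, and $t=\int d\tau/Q_k$.

\begin{example}
In the nondegenerate case, the system of Example \ref{run} has the independent integrals
\begin{gather*}
\Big(\frac{x_3}{P_3}\Big)^{1/\alpha_3}\Big(\frac{P_2}{x_2}\Big)^{1/\alpha_2},\qquad
\Big(\frac{x_4}{P_4}\Big)^{1/\alpha_4}\Big(\frac{x_1}{P_2}\Big)^{1/\beta_2},\qquad
\Big(\frac{x_5}{P_5}\Big)^{1/\alpha_5}\frac{x_1}{x_2},\\
x_1\Big(\frac{P_2}{x_2}\Big)^{a_1/\alpha_2}\prod_{j=2}^5\Big(\frac{Q_j}{P_j}\Big)^{a_j/\beta_j}.
\end{gather*}
\end{example}

\section{Properties of linear Darboux polynomials}
In this section $\A$ is arbitrary. The {\em support} of $P=\sum_ip_ix_i$ is $\{i:p_i\neq0\}$, and we write $P|_J=\sum_{i\in J}p_ix_i$. A set $I$ of indices is a {\em module} if $A_{i,k}=A_{j,k}$ for all $i,j\in I$ and $k\notin I$. An intersection of modules is a module. The following criterion is due to van der Kamp \cite[Section 2]{Kamp}.

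\begin{lemma}\label{crit}
A form $P=\sum_ip_ix_i$ with support $I\neq\emptyset$ is a DP if and only if $I$ is a module and
\begin{equation}\label{skew}
p_i(A_{i,j}-A_{j,j})+p_j(A_{j,i}-A_{i,i})=0\qquad\text{for all } i,j\in I.
\end{equation}
In that case $C[P]=\sum_{j\in I}A_{j,j}x_j+\sum_{k\notin I}A_{i,k}x_k$ for any $i\in I$.
\end{lemma}
\begin{proof}
In $\dot P=CP$, compare the coefficients of $x_i^2$, $x_ix_k$ and $x_ix_j$ for $i,j\in I$ and $k\notin I$.
\end{proof}

\begin{corollary}\label{res}
In any basis of DPs the following hold.
\begin{itemize}
\item[(a)] If $P$ is a DP and $J$ is a module, then $P|_J$ is a DP or zero.
\item[(b)] DPs with the same support have the same cofactor.
\end{itemize}
\end{corollary}

The freedom to change the basis is what makes this corollary strong.

\begin{definition}
A {\em flat} is a nonzero subspace of $V$ spanned by DPs. A flat $F$ of dimension $d$ is a {\em piece} if it is of one of the following kinds.
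\begin{itemize}
\item {\em Radial}: all nonzero elements of $F$ are DPs with a common cofactor. This includes $d=1$.
\item {\em Complete}: $d\geq2$, and $F$ has a basis of DPs $z_1,\ldots,z_d$ with $C[z_i]=\ell+z_i$ for some $\ell\in V$.
\item {\em Cyclic}: $d\geq3$, $F$ has a basis of DPs $R_1,\ldots,R_d$, and the DPs in $F$ are exactly the nonzero multiples of these and of $R_0=-(R_1+\cdots+R_d)$.
\end{itemize}
\end{definition}

In a complete piece, condition \eqref{skew} reads $p_i+p_j=0$ for $i\neq j$. So, with $z_0=0$, its DPs are the nonzero multiples of
\begin{equation}\label{comp}
z_i-z_j\quad(0\leq j<i\leq d),\qquad\text{with}\quad C[z_i-z_j]=\ell+z_i+z_j.
\end{equation}
They correspond to the edges of the complete graph on $d+1$ vertices. The role of $z_0$ is not special: for any $i$, the forms $z_j-z_i$ ($j\neq i$) are a basis of the same kind, with $\ell$ replaced by $\ell+2z_i$. In every piece $F$ we have
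\begin{equation}\label{closed}
C[P]-C[Q]\in F\qquad\text{for all DPs }P,Q\in F.
\end{equation}
For a cyclic piece this follows from the formula for $C[R_0]$ in Lemma \ref{crit}.

\begin{definition}
A flat $G$ {\em splits} if $G=G_1+G_2$ for flats $G_1,G_2\neq G$ such that every DP in $G$ lies in $G_1$ or $G_2$, and $G_1\cap G_2$ is either zero (a {\em direct sum}) or spanned by one DP (a {\em gluing}).
\end{definition}

\begin{proposition}\label{key}
Let $G$ be a flat that does not split, and let $F\subsetneq G$ be a piece with $\dim F\geq2$. Then there are independent DPs $Q,Q'\in F$, a DP $R\in G\setminus F$ and a constant $\kappa$ such that
\begin{equation}\label{ear}
C[R]=C[Q]+\kappa(Q+R)=C[Q']+\kappa(Q'+R).
\end{equation}
\end{proposition}
\begin{proof}
Choose coordinates that are DPs, such that $F=\span(x_h:h\in H)$ and $G=F\oplus E$ with $E=\span(x_j:j\in M)$. By \eqref{closed}, $H$ is a module. For a DP $P\in G$ we call $P|_H$ its {\em foot}. The foot is a DP or zero, and it does not change if we choose other bases of $F$ and $E$. A {\em chain} of length $r\geq0$ is a sequence $j_0,\ldots,j_r\in M$ in which each two consecutive indices lie in the support of some DP in $E$. Being joined by a chain is an equivalence relation on $M$.

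{\em Step 1. There are DPs $P,P'\in G$ with independent feet whose supports are joined by a chain.} Suppose not. If every DP in $G\setminus F$ has foot zero, then $G=F\oplus E$ is a splitting. Otherwise let $Q\neq0$ be the foot of a DP in $G\setminus F$. Let $M_1\neq\emptyset$ be the union of the equivalence classes that meet the support of a DP whose foot is a nonzero multiple of $Q$. Put
\[
G_1=\CC Q+\span(x_j:j\in M_1),\qquad G_2=F+\span(x_j:j\in M\setminus M_1).
\]
A DP whose foot is a nonzero multiple of $Q$ lies in $G_1$. A DP with any other nonzero foot lies in $G_2$, by our supposition. A DP with foot zero is supported in a single class, so it lies in $G_1$ or $G_2$. Finally, $G_1\cap G_2=\CC Q$, and $G_1\neq G$ because $\dim F\geq2$. So $G$ splits, a contradiction.

{\em Step 2. We may assume that the supports of $P$ and $P'$ meet in $M$.} Choose a basis of DPs of $E$, and a chain $j_0,\ldots,j_r$ from the support of $P$ to that of $P'$, with $r$ as small as possible. Suppose $r\geq1$, and let $R_s\in E$ be a DP involving $x_{j_{s-1}}$ and $x_{j_s}$. By minimality, $x_{j_1}$ does not occur in $P$, and $x_{j_0}$ does not occur in $P',R_2,\ldots,R_r$. Replace $x_{j_0}$ by $R_1$ in the basis. The expansions of $P',R_2,\ldots,R_r$ stay the same, while $x_{j_1}$ now occurs in $P$. So $j_1,\ldots,j_r$ is a shorter chain. Hence $r=0$.

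{\em Step 3.} Choose the basis of $F$ to contain the feet $Q=x_q$ and $Q'=x_{q'}$ of $P$ and $P'$. Their supports $I,I'$ then satisfy $I\cap H=\{q\}$ and $I'\cap H=\{q'\}$, and $Y=I\cap I'$ is a nonempty module contained in $M$. We claim that $Y\cup\{q\}$ is a module too. Let $j\in Y$ and $k\notin Y\cup\{q\}$. If $k\notin I$, then $A_{j,k}=A_{q,k}$. If $k\in I$, then $k\notin I'$ and $k\notin H$, so $A_{j,k}=A_{q',k}=A_{q,k}$. This proves the claim.

By Corollary \ref{res}(a), $R=P|_Y$ and $Q+R$ are DPs. Likewise $R'=P'|_Y$ and $Q'+R'$ are DPs. Lemma \ref{tri}(b) and Corollary \ref{res}(b) give constants $\kappa,\kappa'$ with
\[
C[Q]+\kappa(Q+R)=C[R]=C[R']=C[Q']+\kappa'(Q'+R').
\]
By \eqref{closed}, $\kappa R-\kappa'R'\in F\cap E=0$. If $\kappa=0$, then $\kappa'=0$ and \eqref{ear} holds. Otherwise $\kappa'\neq0$, and \eqref{ear} holds after replacing $Q'$ by $(\kappa'/\kappa)Q'$.
\end{proof}

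\begin{theorem}\label{struct}
Every flat is a piece or splits. Hence, for any system \eqref{LV}, the space $V$ is built from radial, complete and cyclic pieces by direct sums and gluings, and every DP lies in one of these pieces.
\end{theorem}
\begin{proof}
Let $G$ be a flat that does not split, with $\dim G\geq2$. In each of three cases we find a piece $F\subseteq G$, with $\dim F\geq 2$, for which \eqref{ear} is impossible. Then $G=F$ by Proposition \ref{key}.

{\em Case 1: two independent DPs in $G$ have the same cofactor $C$.} Take the radial piece $F=\{P\in G:\dot P=CP\}$. Equation \eqref{ear} gives $\kappa(Q-Q')=0$. So $\kappa=0$ and $C[R]=C$, contrary to $R\notin F$.

In the other cases, independent DPs in $G$ have different cofactors. In particular $\kappa\neq0$ in \eqref{ear}, and multiplying $Q,Q',R$ by $\kappa$ we may take $\kappa=1$.

{\em Case 2: a two-dimensional subspace of $G$ contains three pairwise independent DPs.} Scale them to be $S,S',S+S'$. By Lemma \ref{tri}(b), $C[S']-C[S]=\lambda(S+S')$ with $\lambda\neq0$. So $z_1=-\lambda S$ and $z_2=\lambda S'$ span a complete piece. Let $F\subseteq G$ be a complete piece of maximal dimension, with notation as in \eqref{comp}. Equation \eqref{ear} says that
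\[
C[R]-R-\ell=C[Q]+Q-\ell=C[Q']+Q'-\ell.
\]
If $Q=\gamma(z_i-z_j)$, the middle expression is $(1+\gamma)z_i+(1-\gamma)z_j$, which lies on the affine line through $2z_i$ and $2z_j$. The last expression lies on a different line of this kind. The points $2z_0,\ldots,2z_d$ are affinely independent, so two such lines can meet only in one of these points, say $2z_i$. Thus $C[R]=(\ell+2z_i)+R$. Then $R$ and the forms $z_j-z_i$ ($j\neq i$) span a larger complete piece, a contradiction.

{\em Case 3: neither of the above.} As $G$ is not a direct sum, it contains a linearly dependent set of pairwise independent DPs. Take one of least size and scale it so that $R_0+\cdots+R_d=0$. Here $d\geq3$. Let $F$ be its span, with basis $R_1,\ldots,R_d$. By minimality, a DP in $F$ that is not a multiple of a basis element involves all of them. By Corollary \ref{res}(b) it has the same cofactor as $R_0$, so it is a multiple of $R_0$. Hence $F$ is cyclic. Equation \eqref{ear} gives $C[Q]-C[Q']=Q'-Q$, so $Q'-Q$ is a DP by Lemma \ref{tri}(a). This would put us in Case 2.

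The second statement follows by induction on the dimension.
\end{proof}

\section{Non-isomorphic cacti give inequivalent systems}
\begin{proposition}\label{gen}
For generic values of the parameters, the DPs of a cactus-system are the nonzero multiples of its $2n-1$ points. Three of these points are linearly dependent only if they form a triangle of the cactus.
\end{proposition}
\begin{proof}
We prove this for the DPs in $V_j$ by induction on $j$, assuming nondegeneracy. By \eqref{rec}, the cofactors of the points in $V_{j-1}$ differ by elements of $V_{j-1}$, so $\{1,\ldots,j-1\}$ is a module. Let $Q+x_j$ be a DP with $0\neq Q\in V_{j-1}$. By Corollary \ref{res}(a), $Q$ is a DP, hence a multiple of an earlier point. By Lemma \ref{tri}(b), $C[x_j]=C[Q]+\kappa(Q+x_j)$. Comparison with \eqref{rec} gives $\kappa=\beta_j$ and
\[
C[Q]-C[Q_j]=\alpha_jQ_j-\beta_jQ.
\]
If $Q$ is a multiple of $Q_j$, the left-hand side vanishes and $Q+x_j=P_j/\beta_j$. For each of the other earlier points $S$, the condition $C[S]-C[Q_j]-\alpha_jQ_j\in\CC S$ is algebraic in the parameters. It holds for at most one value of $\alpha_j$ when the others are fixed, so generically it fails.

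A dependent triple of points in $V_j$ that is not contained in $V_{j-1}$ must include both $x_j$ and $P_j$. Its third point lies in $\span(x_j,P_j)\cap V_{j-1}=\CC Q_j$.
\end{proof}

\begin{theorem}\label{ineq}
A generic system of a cactus $\Gamma$ is equivalent to a nondegenerate system of a cactus $\Gamma'$ if and only if $\Gamma$ and $\Gamma'$ are isomorphic. In particular, generic tree-systems of non-isomorphic trees are not equivalent, for every $n$.
\end{theorem}
\begin{proof}
An equivalence sends the $2n-1$ points of $\Gamma'$ to pairwise independent DPs, and its $n-1$ triangles to dependent triples. By Proposition \ref{gen} this is an isomorphism onto $\Gamma$.

Conversely, let $\{Q_j',x_j',P_j'\}$ be any other ordering of $\Gamma$. The forms $x_1',\ldots,x_n'$ span all the points, so they are a basis of DPs. The three points of a triangle have different cofactors. By Lemma \ref{tri}(b), $C[x_j']-C[Q_j']$ is therefore a nonzero multiple of $P_j'$. After rescaling, this is \eqref{rec} for the new ordering, with nondegenerate parameters.

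A tree $T$ is recovered from $\Gamma(T)$ by deleting one private point from each triangle. The choice does not matter, since interchanging two private points of a triangle is an automorphism of $\Gamma(T)$. So $\Gamma(T)\cong\Gamma(T')$ implies $T\cong T'$.
\end{proof}

\section{The number of product integrals}
Let $\A$ be arbitrary again, and fix a decomposition of $V$ as in Theorem \ref{struct}. Let it have pieces $F_1,\ldots,F_m$ of dimensions $d_1,\ldots,d_m$, and let $s$ be the number of direct sums used. The other $m-1-s$ operations are gluings, so
\begin{equation}\label{dim}
n=1+s+\sum_{\nu=1}^m(d_\nu-1).
\end{equation}
Put $\epsilon_\nu=0$, $1$ or $d_\nu-1$ according as $F_\nu$ is radial, cyclic or complete. Let $W\subseteq V$ be the span of the cofactors of all DPs.

\begin{theorem}\label{count}
The maximal number of functionally independent product integrals of \eqref{LV} is
\[
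N=n-\dim W+\sum_{\nu=1}^m\epsilon_\nu.
\]
\end{theorem}
\begin{proof}
Let $\KK=\CC(x_1,\ldots,x_n)$, and regard rational vector fields as $\CC$-linear maps $\delta:V\to\KK$. The number $N$ is the rank over $\KK$ of the forms $\sum_i\lambda_i\,dP_i/P_i$ with $\sum_i\lambda_iC[P_i]=0$. So their common kernel $D$ has dimension $n-N$. A field $\delta$ lies in $D$ if and only if there is a $\CC$-linear map $\phi:W\to\KK$ such that
\begin{equation}\label{phi}
\delta(P)=\phi(C[P])\,P\qquad\text{for all DPs }P.
\end{equation}
The maps $\delta$ and $\phi$ determine each other, $\KK$-linearly. Hence $n-N$ is the dimension of the space of those $\phi$ for which the right-hand side of \eqref{phi} extends to a linear map on $V$. By the definition of splitting, it extends to $V$ if and only if it extends to each piece.

View $\phi$ as a $\KK$-linear functional on $\KK\otimes W$, and let $\mu:\KK\otimes V\to\KK$ be multiplication. We claim that the condition imposed by $F_\nu$ is that $\phi$ vanishes on a subspace $Z_\nu\subseteq(\KK\otimes F_\nu)\cap\ker\mu$ of dimension $\epsilon_\nu$.
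\begin{itemize}
\item A radial piece imposes no condition.
\item For a cyclic piece the condition is $\phi(\rho)=0$, where
\[
\rho=\sum_{i=0}^dR_i\otimes C[R_i]=\sum_{i=1}^dR_i\otimes\big(C[R_i]-C[R_0]\big).
\]
We have $\rho\in\KK\otimes F_\nu$ by \eqref{closed}, and $\mu(\rho)=\sum_{i=0}^d\dot R_i=0$. Also $\rho\neq0$, since otherwise all $R_i$ would have the same cofactor and the piece would be radial.
\item For a complete piece, \eqref{comp} shows that $F_\nu\subseteq W$. The conditions $\delta(z_i-z_j)=\delta(z_i)-\delta(z_j)$ say that $\phi$ vanishes on all $z_i\otimes z_j-z_j\otimes z_i$. These elements span $(\KK\otimes F_\nu)\cap\ker\mu$, which has dimension $d_\nu-1$.
\end{itemize}
In a splitting $G=G_1+G_2$, the intersection of $\KK\otimes G_1$ and $\KK\otimes G_2$ is zero or $\KK\otimes Q$ for a DP $Q$, and $\mu$ is injective on it. By induction on the decomposition, the sum of the $Z_\nu$ is therefore direct. We conclude that $n-N=\dim W-\sum_\nu\epsilon_\nu$.
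\end{proof}

Theorems \ref{struct} and \ref{count} also cover inhomogeneous systems $\dot x_i=x_i(b_i+\sum_jA_{i,j}x_j)$. Replace $b_i$ by $b_ix_0$ and add the equation $\dot x_0=0$. Affine Darboux polynomials become linear ones, and the number of independent product integrals increases by exactly one, the extra integral being $x_0$.

\section{Cactus-systems are the largest families}
\begin{theorem}\label{main}
Let $n\geq2$ and $|\A|\neq0$. The following statements about \eqref{LV} are equivalent.
\begin{itemize}
\item[(i)] It has $n-1$ functionally independent product integrals.
\item[(ii)] The space $V$ is built from complete pieces by gluings only.
\item[(iii)] In some basis of DPs it satisfies \eqref{step}, with $\alpha_j\beta_j\neq0$ for all $j$.
\end{itemize}
The matrices with these properties lie in finitely many families, each with at most $3n-2$ parameters. Those whose system is not equivalent to a nondegenerate cactus-system lie in finitely many families with at most $3n-3$ parameters.
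\end{theorem}
\begin{proof}
As $|\A|\neq0$ we have $W=V$. Theorem \ref{count} and \eqref{dim} give
\[
n-1-N=s+\sum_{F_\nu\text{ cyclic}}(d_\nu-2)+\sum_{F_\nu\text{ radial}}(d_\nu-1).
\]
All terms are nonnegative, and a one-dimensional piece can only take part in a direct sum. So (i) implies (ii). Proposition \ref{ints} shows that (iii) implies (i).

Assume (ii). We can order the pieces, starting from any one, so that each later piece meets the sum of the earlier ones in the span of a DP $Q$ that belongs to an earlier piece. Indeed, for a gluing $G_1+G_2$, we order the pieces of $G_1$ by induction and continue with those of $G_2$, starting from one that contains the common DP. For the first piece, let $Q=x_1$ be any DP in it.

In each piece we choose the basis in \eqref{comp} so that $z_1=-\alpha Q$ with $\alpha\neq0$, and we take $z_2,\ldots,z_d$ as the next coordinates. Since $C[Q]=\ell-\alpha Q$, their cofactors are
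\[
C[z_i]=C[Q]+\alpha Q+z_i,\qquad i=2,\ldots,d.
\]
This is \eqref{step} with $Q_j=Q$, $\alpha_j=\alpha$ and $\beta_j=1$, which proves (iii).

In these coordinates the system is determined by finitely many combinatorial choices, the $n$ coefficients of $C[x_1]$, and one constant $\alpha$ for each of the $m$ pieces. The first $\alpha$ can be made equal to 1 by rescaling $x_1$. The original coordinates are multiples of $n$ of the finitely many DPs \eqref{comp}, which brings in $n$ scale factors. So $\A$ lies in one of finitely many families with at most $2n+m-1$ parameters. By \eqref{dim} we have $m\leq n-1$, with equality only if all pieces have dimension 2. In that case the DPs of each piece are the multiples of $Q_j$, $x_j$ and $\alpha_jQ_j+x_j$, and we have a nondegenerate cactus-system. Otherwise $2n+m-1\leq3n-3$.
\end{proof}

Together with Theorems \ref{super} and \ref{ineq}, this shows that the $(3n-2)$-parameter families of nonsingular systems with $n-1$ independent product integrals correspond, up to equivalence, one-to-one to the cacti with $n-1$ triangles. The smaller families in Theorem \ref{main} cannot be left out.

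\begin{example}
Let $n=9$ and $C[x_i]=\ell+x_i$ for $i=1,2,3$, with $\ell\in V$. Define the remaining cofactors by \eqref{step}, where $Q_4,\ldots,Q_9$ are
\[
x_1,\quad x_2,\quad x_3,\quad x_1-x_2,\quad x_1-x_3,\quad x_2-x_3.
\]
For generic parameters $|\A|\neq0$, and Proposition \ref{ints} gives eight independent product integrals. The induction step of Proposition \ref{gen} shows that there are 18 DPs up to scale. They form ten dependent triples: four in $V_3$, and six outer ones. A cactus with eight triangles spanning $V$ would have to use all six outer triples and two inner ones. But two inner triples cover only five of the six DPs in $V_3$, so one outer triple would meet no other triangle. Hence this system is not equivalent to a nondegenerate cactus-system.
\end{example}

\appendix
\section{Singular matrices and nonlinear Darboux polynomials}
Theorem \ref{count} decides whether there are $n-1$ independent product integrals also when $|\A|=0$, but the bound $3n-2$ then fails. Take a nondegenerate cactus-system in $x_1,\ldots,x_k$, and add equations $\dot x_j=x_j\ell_j$ for $k<j\leq n$, with arbitrary $\ell_j\in V_k$. Each contributes a product integral $x_je^{-\Phi(\ell_j)}$. The family has $3k-2+k(n-k)$ parameters, which exceeds $3n-2$ when $3<k<n$.

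Linearity of the DPs is needed as well. For $n=3$, Darboux polynomials of high degree are familiar from \cite{MO}. In general we have the following.

\begin{proposition}
For each $n\geq3$ there are infinitely many inequivalent $(3n-2)$-parameter families of systems \eqref{LV} whose generic members have $|\A|\neq0$ and $n-1$ independent integrals that are products of powers of Darboux polynomials, not all linear.
\end{proposition}
\begin{proof}
Fix an integer $r\geq1$. In a generic cactus-system with $Q_n=x_1$, replace the cofactor of $x_n$ by
\[
C[x_n]=C[x_1]+L+\beta_nx_n,\qquad L=\alpha_nx_1-r\beta_2x_2.
\]
As in section 2, $|\A|\neq0$. The variables $y=x_2/x_1$ and $z=x_1/x_n$ satisfy $\dot y=x_1y(\alpha_2+\beta_2y)$ and $\dot z=-Lz-\beta_nx_1$. Define $f=\sum_{k=0}^rf_ky^k$ by
\[
f_0=-\beta_n/\alpha_n,\qquad(\alpha_n+k\alpha_2)f_k=(r-k+1)\beta_2f_{k-1}.
\]
Comparing powers of $y$ shows that $\dot f=-Lf-\beta_nx_1$. Hence $\frac{d}{dt}\ln(z-f)=-L$, and $x_1^rx_n(z-f)$ is a Darboux polynomial of degree $r+1$. Keep $\Phi$ on $V_{n-1}$ as in section 3, and put $\Phi(x_n)=-(\ln z+\Phi(L))/\beta_n$, whose time derivative is $x_n$. Then $K_1,K_3,\ldots,K_{n-1}$ from \eqref{K} and $K_n=\ln(z-f)+\Phi(L)$ are integrals with a triangular Jacobian matrix as before. Their exponentials have the required form.

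As in Proposition \ref{gen}, a linear DP $Q+x_n$ with $0\neq Q\in V_{n-1}$ would require $C[Q]-C[x_1]=L-\beta_nQ$. This is impossible for $Q\in\CC x_1$, and generically fails for the other points. So there are only $2n-2$ linear DPs up to scale. Once it is known which of them are $x_1,\ldots,x_n$, the integer $r$ can be read off from the cofactors. There are finitely many ways to make this choice, so each of these families is equivalent to at most finitely many others.
\end{proof}

We have not classified the superintegrable systems with Darboux polynomials of higher degree, and we do not know whether the bound $3n-2$ holds for them when $|\A|\neq0$.

\end{document}
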